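# Lower Bounds for Recursive Partitioning Algorithms for Maximum Independent Set of Rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Maximum Independent Set of Rectangles (MISR), one seeks a largest pairwise disjoint subset of a given set of axis-parallel rectangles. The best known polynomial-time ratio is $2+\varepsilon$. Gálvez, Khan, Mari, Mömke, Reddy and Wiese obtained it with a dynamic program that recursively partitions the plane into polygons with $k=O(1/\varepsilon)$ edges. They suggested that $k=(1/\varepsilon)^{O(1)}$ might yield a PTAS.

We show that it does not. With parameter $k$, the ratio of this dynamic program is at least $1+\Omega(1/\log k)$, so ratio $1+\varepsilon$ requires $k=2^{\Omega(1/\varepsilon)}$. The bound holds for unweighted, pairwise disjoint rectangles, and it persists if the polygons may have holes and slanted edges. We also show that the factor 2 is optimal, for every constant $k$, among partitions in which cuts of only one direction intersect rectangles. The partitions in their analysis are of this kind.

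## 1 Introduction

An instance of MISR is a set $\mathcal R$ of $n$ open axis-parallel rectangles, and a solution is a subset of pairwise disjoint rectangles. The problem has long been a test case for approximation techniques in geometry.

For many years the best polynomial-time ratio was $O(\log\log n)$ [6]. Adamaszek and Wiese [2] gave a quasi-polynomial-time approximation scheme (QPTAS). It is a dynamic program that tries all ways of recursively dividing the plane into polygons with at most $k$ edges. Chuzhoy and Ene [8] gave a faster version, whose polygons have $O(\log(n)/\varepsilon)$ edges. Mitchell [14] proved that polygons of constant complexity suffice for a constant ratio, and Gálvez et al. [11] reached $2+\varepsilon$ with $k=O(1/\varepsilon)$. Bonnet and Chang [4] list the existence of a PTAS as open.

Gálvez et al. raise two questions about their method. First, they suggest that their partitioning lemma, applied to fences with $(1/\varepsilon)^{O(1)}$ segments, might lead to a PTAS. The resulting polygons would have $(1/\varepsilon)^{O(1)}$ edges. Second, their analysis gives up half of the optimum at the outset, and they leave open how to avoid this loss. We show that both limits come from the partitions themselves, so no better charging argument can remove them.

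### 1.1 Our contribution

Our main result is that the dynamic program needs exponentially complex polygons.

**Theorem 1.** *With parameter $k$, the dynamic program of [11] has approximation ratio at least $1+\frac{1}{120\ln(80k)}$, even on sets of pairwise disjoint rectangles. Hence it is a $(1+\varepsilon)$-approximation only if $k=2^{\Omega(1/\varepsilon)}$. The same asymptotic bound holds for the dynamic program of [2].*

The basic obstruction is a *ring*: a thin closed corridor with $\Theta(k)$ bends, filled with parallel rectangles. A polygon with $k$ edges cannot follow a ring for long, so the ring has to be cut. This costs only a $\Theta(1/k)$ fraction of its rectangles.

We therefore fill each ring with thinner rings. Each of them follows half of its parent, makes a U-turn, and comes back. A cut through the parent also cuts these children. However, the U-turns make the inherited cuts unevenly spaced: some move close together, where they are wasted, and others move apart. Thus later generations need new cuts while the old ones must still be paid for. A potential function shows that after $\Theta(k)$ generations an $\Omega(1/\log k)$ fraction of the rectangles is lost.

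Our second result concerns the factor 2. In the partitions behind the ratio $2+\varepsilon$ in [11], possibly after a rotation of the instance, no horizontal edge intersects a rectangle of the optimal solution. We call such partitions *one-directional*.

**Theorem 2.** *For every $k$ and every $\delta>0$ there is a set of $n$ pairwise disjoint rectangles of which no one-directional recursive partition into polygons with at most $k$ edges keeps more than $(1/2+\delta)n$.*

These are lower bounds for one family of algorithms. They are not hardness results, they improve no approximation ratio, and they fall short of deciding whether MISR has a PTAS.

### 1.2 Other related work

The closest earlier lower bounds concern guillotine cuts. Abed et al. [1] showed that such cuts may lose half of a set of unit squares. Gajjala, Raman and Ray [10] proved that the worst-case number of separable rectangles is $\Theta(n/\log^* n)$. They also obtained ratio $2+\varepsilon$ from guillotine cuts whose leaves hold polylogarithmically many rectangles. We are not aware of an earlier lower bound of order larger than $1/k$ on the loss of partitions into $k$-gons.

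For planar graphs [3], disks [9] and unweighted pseudo-disks [7], there are approximation schemes whose exponent is polynomial in $1/\varepsilon$. For MISR, Marx [13] ruled out an EPTAS unless FPT = W[1]. Recursive partitions have also been used for convex polygons with few edge directions [12].

Several of our tools have earlier sources. Closed corridors occur in [2]. The proof of our Cutting Lemma follows the bramble argument for treewidth [15]. Sums of logarithms are familiar potentials from splay trees [16]. Section 4 places distorted copies of a smaller instance, as [10] does, and Section 5 uses the stretched grid of Bukh, Matoušek and Nivasch [5].

## 2 Dynamic programs

We use a permissive notion of partition. Pieces may overlap or have holes, a cut may spare some rectangles that it meets, and a leaf may hold several rectangles.

**Definition 3.** A *$(K,s)$-recursive partition* for a set $\mathcal R'$ of rectangles is a finite rooted tree. Each node $v$ has a set $P_v\subseteq\mathbb R^2$ and a set $\Sigma_v$ of at most $K$ closed horizontal and vertical segments, such that:

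1. the set of the root contains all rectangles of $\mathcal R'$;
2. if $v$ is not a leaf, the sets of its children cover $P_v$;
3. the segments of $\Sigma_v$ cover the boundary of $P_v$ and the boundaries of the sets of its children;
4. each segment of $\Sigma_v$ meets at most $s$ rectangles of $\mathcal R'$;
5. if $v$ is a leaf, $P_v$ meets at most $s$ rectangles of $\mathcal R'$.

We say that the partition *keeps* $\mathcal R'$. If $\mathcal R'\subseteq\mathcal R$, the partition is *one-directional* when none of its horizontal segments meets a rectangle of $\mathcal R$, or none of its vertical segments does.

Applying increasing bijections to the two coordinates maps recursive partitions to recursive partitions. In particular, replacing the input coordinates by their ranks changes nothing.

The dynamic program of [11] divides a polygon with at most $k$ edges into at most three such polygons. The one of [2] divides it into at most $k$ such polygons. Both select at most one rectangle in each polygon that they do not divide.

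**Lemma 4.** *The output of the first program has a $(4k,1)$-recursive partition. The output of the second has a $(k^2+k,1)$-recursive partition.*

The short proof is in the appendix. Theorem 1 follows from Lemma 4 and the case $L=K$, $s=1$ of the next theorem.

**Theorem 5.** *For all integers $K\ge L\ge1$ and $s\ge1$ there is a set $\mathcal R$ of $n\le s(20K)^{8L}$ pairwise disjoint rectangles such that every $\mathcal R'\subseteq\mathcal R$ with a $(K,s)$-recursive partition satisfies*
$$|\mathcal R'|\le\Big(1-\frac{L}{120K\ln(20K)}\Big)\,n .$$

In our construction $n/s$ depends only on $K$ and $L$. So the bound also applies to algorithms that solve leaves with $o(n)$ rectangles exactly. Smaller values of $L$ show that, for small $\varepsilon$, the polygon complexity $O(\log(n)/\varepsilon)$ of [8] is close to necessary.

**Corollary 6.** *Let $80k\le n^{1/8}$. If the dynamic program of [11] is a $(1+\varepsilon)$-approximation on all instances with at most $n$ rectangles, then $k=2^{\Omega(1/\varepsilon)}$ or $k\ln^2(80k)=\Omega(\log(n)/\varepsilon)$.*

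## 3 Nested rings

This section proves Theorem 5. Put
$$m=6K+3,\qquad N=2m+2=12K+8 .$$
Indices lie in $\mathbb Z_N$. An *arc* is a set of $m$ cyclically consecutive indices.

A *loop* is a simple closed curve $\Gamma$ made of segments $e_0,\dots,e_{N-1}$, alternately horizontal and vertical, no two of which lie on a common line. Let $c_j$ be the coordinate of the line through $e_j$. Let $\sigma_j=1$ if the exterior of $\Gamma$ lies on the side of $e_j$ with larger coordinates, and $\sigma_j=-1$ otherwise. Write $c_j(t)=c_j+\sigma_jt$.

Let $\rho$ be a third of the smallest distance between two parallel lines supporting segments of $\Gamma$. For $0\le t<\rho$, the coordinates $c_j(t)$ define a loop $\Gamma(t)$. It bounds the $\ell_\infty$-neighborhood of radius $t$ of the region enclosed by $\Gamma$, so these loops are pairwise disjoint.

**Definition 7.** A *ring* is a set $A=\bigcup_{t\in[t',t'']}\Gamma(t)$ with $0\le t'<t''<\rho$. Its *intervals* are $I_j=\{c_j(t):t\in[t',t'']\}$. Let $J_j$ be the open interval strictly between $I_{j-1}$ and $I_{j+1}$. *Corner $j$* of $A$ is $I_j\times I_{j+1}$ and *shaft $j$* is $I_j\times J_j$, where each factor is placed on its own axis. A *lane* of $A$ is a ring given by $\Gamma$ and a subinterval of $[t',t'']$.

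A ring is the disjoint union of its corners and shafts, and shaft $j$ joins corners $j-1$ and $j$. Its intervals on a common axis are pairwise disjoint. The same holds for all intervals of a family of pairwise disjoint lanes. We call shaft $j$ horizontal or vertical according to the direction of $e_j$. Images of rings under increasing changes of the coordinates are also called rings.

A rectangle or shaft *spans* the shaft $I\times J$ if its projection to the axis of $I$ is contained in $I$ and its other projection contains $J$. Spanning is transitive, and shaft $j$ of a lane spans shaft $j$ of its ring. A segment *crosses* the shaft $I\times J$ if it has a subsegment inside the shaft that projects onto $I$. Such a segment meets every rectangle that spans the shaft.

**Lemma 8 (Cutting Lemma).** *Fix a $(K,s)$-recursive partition for $\mathcal R'$, a ring $A$, a family of pairwise disjoint lanes of $A$, and an arc. At most $6K$ of these lanes have both of the following properties:*

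*(a) no segment of the partition crosses a shaft of the lane whose index is in the arc;*

*(b) one of these shafts meets more than $s$ rectangles of $\mathcal R'$.*

We prove the lemma in Section 3.3.

### 3.1 Definition of the instance

We start with a *meander*. Let $h=N/2$, which is even. Take horizontal segments at heights $1,\dots,h$, and join them by vertical segments as follows:

- for odd $i$, join heights $i$ and $i+1$ at $x=i$;
- for even $i<h$, join heights $i$ and $i+1$ at $x=-i$;
- join heights $h$ and $1$ at $x=-h$.

The result is a loop. Let $A_0$ be a ring obtained from it. The line $x=0$ passes through every horizontal shaft of $A_0$, a fact that we use only in Section 4.

The next lemma folds a new ring into half of an old one.

**Lemma 9.** *For every ring $C$ and every $i\in\mathbb Z_N$ there is a ring $D\subseteq C$ such that, for $1\le a\le m$, shafts $a$ and $-a$ of $D$ both span shaft $i+a$ of $C$.*

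*Proof.* Choose $t_1<t_2<t_3$ in the interior of the parameter interval of $C$. Consider the closed curve with coordinates
$$c'_0=c_i(t_2),\qquad c'_{m+1}=c_{i+m+1}(t_2),\qquad c'_a=c_{i+a}(t_1),\qquad c'_{-a}=c_{i+a}(t_3)\qquad(1\le a\le m).$$
It follows $\Gamma(t_1)$ from corner $i$ to corner $i+m$ of $C$ and makes a U-turn inside that corner. It then returns along $\Gamma(t_3)$ and closes with a U-turn inside corner $i$. Hence it is simple. Its coordinates on each axis are distinct, so it is a loop.

Each new coordinate lies in the interior of an interval of $C$. Let $D$ be a ring of the new loop that is so thin that each of its intervals stays inside that interval of $C$. Then $D\subseteq C$. The interval of shaft $\pm a$ of $D$ lies in the interval $I_{i+a}$ of $C$. The two neighboring intervals of $D$ lie in $I_{i+a-1}$ and $I_{i+a+1}$. This gives the spanning property. ∎

Put $M=5N^4$. We build a tree of rings whose root $A_0$ has depth $0$. In each ring of depth less than $L$ we choose $M$ pairwise disjoint lanes. In each such lane $B$ we choose pairwise disjoint lanes $C_0,\dots,C_{N-1}$. The *$i$-th child* of $B$ is the ring given by Lemma 9 for $C_i$ and $i$, and it has the next depth.

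Finally, we split each shaft of each ring of depth $L$ lengthwise into $2s$ open rectangles that span it. These rectangles form $\mathcal R$. They are pairwise disjoint, and since $20\le N\le20K$, their number is
$$n=2sN(MN)^L\le sN^{8L}\le s(20K)^{8L}.$$

### 3.2 Analysis

Fix $\mathcal R'\subseteq\mathcal R$ and a $(K,s)$-recursive partition for it. A shaft is *lost* if at most $s$ rectangles of $\mathcal R'$ span it. For a ring or lane $A$, let $X(A)\subseteq\mathbb Z_N$ be the set of indices of its lost shafts. For $X\subseteq\mathbb Z_N$ define
$$F_i(X)=\{\pm a:\ 1\le a\le m,\ i+a\in X\}.$$

**Lemma 10.** *Let $A$ be a ring of depth less than $L$.*

*(i) Each lane $B$ of $A$ satisfies $X(B)\supseteq X(A)$.*

*(ii) The $i$-th child $D$ of $B$ satisfies $X(D)\supseteq F_i(X(B))$.*

*(iii) For all but at most $6KN$ of the $M$ lanes $B$, the set $X(B)$ meets every arc.*

*Proof.* By transitivity, a shaft that spans a lost shaft is lost. This gives (i) and, with Lemma 9, also (ii).

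Suppose that $X(B)$ misses an arc. Then each shaft of $B$ in this arc is spanned by more than $s$ rectangles of $\mathcal R'$. It meets all of them, and by condition 4 of Definition 3 no segment of the partition crosses it. By the Cutting Lemma there are at most $6K$ such lanes for each of the $N$ arcs. ∎

**The potential.** The *gaps* of a nonempty set $X\subseteq\mathbb Z_N$ are the $|X|$ cyclic distances from each element to the next. They sum to $N$. Define
$$\Psi(X)=\sum_{\text{gaps }g\text{ of }X}\ln\frac Ng,\qquad \Psi(\emptyset)=0 .$$
Clearly $0\le\Psi(X)\le|X|\ln N$. Adding an element to a nonempty set replaces one gap by two smaller ones, so $\Psi$ is monotone under inclusion. For a fixed size of $X$, the potential is larger when the elements are unevenly spaced. The next lemma shows that folding makes a small set less even.

**Lemma 11 (Folding Lemma).** *Every $X\subseteq\mathbb Z_N$ satisfies $\frac1N\sum_i|F_i(X)|=(1-\frac2N)|X|$. If $X$ meets every arc, then also*
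$$\frac1N\sum_{i\in\mathbb Z_N}\Psi(F_i(X))\ \ge\ \Psi(X)+\frac35-\frac2N\,|X|\,(1+\ln N).$$

*Proof.* Each element of $X$ lies in $m$ arcs and contributes two elements for each. This gives the first claim, as $2m=N-2$.

Now let $X$ meet every arc, so that all its gaps are at most $m$. The gaps of $F_i(X)$ are of three kinds.

- Each gap of $X$ with both ends in $\{i+1,\dots,i+m\}$ occurs twice.
- The gap around $0$ is $2a$, where $a\ge1$ is minimal with $i+a\in X$.
- The gap around $m+1$ is $2b$, where $b\ge1$ is minimal with $i+m+1-b\in X$.

Consider a gap $g$ of $X$, from $x$ to $x+g$. It is of the first kind for exactly $m-g$ values of $i$. As $i$ runs through $x,\dots,x+g-1$, the number $a$ takes each value in $\{1,\dots,g\}$ once. The same holds for $b$ as $i+m+1$ runs through $x+1,\dots,x+g$. Therefore
$$\sum_i\Psi(F_i(X))=\sum_g\Big(2(m-g)\ln\frac Ng+2\sum_{a=1}^g\ln\frac N{2a}\Big)=\sum_g\Big(2m\ln\frac Ng+2\ln\frac{g^g}{2^g\,g!}\Big).$$
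From $g!\le e\,g^{g+1/2}e^{-g}$ and $1-\ln2>0.3$ we get
$$\ln\frac{g^g}{2^g\,g!}\ge0.3g-1-\ln g .$$
Since $2m=N-2$, the term of gap $g$ is at least $N\ln\frac Ng+0.6g-2(1+\ln N)$. Summing over the $|X|$ gaps, whose total is $N$, proves the lemma. ∎

*Proof of Theorem 5.* Let $x_d$ and $\psi_d$ be the averages of $|X(A)|$ and $\Psi(X(A))$ over the rings $A$ of depth $d$. For $d<L$, let $y_d$ be the average of $|X(B)|$ over the $M$ lanes of all these rings.

Lemmas 10 and 11 give $y_d\ge x_d$ and $x_{d+1}\ge(1-\frac2N)y_d$. Since $L\le K\le N/12$, we have $(1-\frac2N)^L\ge\frac56$. Hence
$$y_d\le\tfrac65\,x_L\qquad\text{for all }d<L. \tag{1}$$

Let $B$ be a lane of a ring $A$ of depth $d<L$. If $X(B)$ meets every arc, then Lemma 10, Lemma 11 and monotonicity show that the average potential of the children of $B$ is at least
$$\Psi(X(A))+\frac35-\frac2N|X(B)|(1+\ln N).$$
Otherwise the average is at least $0$. This falls short of the displayed value by at most $N\ln N+\frac35\le N^2$. By Lemma 10(iii), the second case applies to a fraction at most $6KN/M\le1/(10N^2)$ of the lanes. Averaging and using (1), we obtain
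$$\psi_{d+1}\ge\psi_d+\frac12-\frac{12}{5N}\,x_L(1+\ln N).$$
We sum over $d<L$ and use $\psi_0\ge0$, $\psi_L\le x_L\ln N$ and $L/N\le1/12$. This gives
$$x_L\ln N\ \ge\ \frac L2-\frac15\,x_L(1+\ln N)\ \ge\ \frac L2-\frac25\,x_L\ln N ,$$
so $x_L\ge L/(3\ln N)$.

At least $s$ of the $2s$ rectangles in a lost shaft of depth $L$ are missing from $\mathcal R'$. Thus
$$\frac{|\mathcal R\setminus\mathcal R'|}{n}\ge\frac{x_L}{2N}\ge\frac{L}{6N\ln N}\ge\frac{L}{120K\ln(20K)} .\qquad∎$$

### 3.3 Proof of the Cutting Lemma

A segment *marks* an interval of a ring or lane if the interval contains the coordinate, on its axis, of an endpoint of the segment. Among intervals that are pairwise disjoint on each axis, an axis-parallel segment marks at most three.

**Lemma 12.** *Let $z$ be an axis-parallel segment, and consider any ring or lane.*

*(i) If $z$ marks neither $I_j$ nor $I_{j+1}$, then it misses corner $j$.*

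*(ii) If $z$ marks none of $I_{j-1},I_j,I_{j+1}$ and meets shaft $j$, then it crosses shaft $j$.*

*Proof.* Every point of $z$ shares a coordinate with the endpoints of $z$, which gives (i). In (ii), the projection of $z$ to the axis of $I_j$ meets $I_j$ and has no end in it, so it contains $I_j$. The other coordinate of $z$ is then constant and lies in $J_j$. ∎

Suppose now that a set $\mathcal B$ of more than $6K$ lanes has properties (a) and (b). For $B\in\mathcal B$, let $U(B)$ be the union of its $m$ shafts in the arc and the $m-1$ corners between them. This set is connected.

Consider a node $v$ of the partition. Call $B\in\mathcal B$ *clean at $v$* if no segment of $\Sigma_v$ marks an interval of $B$. All but at most $3K$ lanes of $\mathcal B$ are clean at $v$. By Lemma 12 and (a), the set $U(B)$ of a clean lane avoids all segments of $\Sigma_v$.

The segments of $\Sigma_v$ also mark at most $3K$ intervals of $A$, and each interval belongs to two corners. There are $m-1>6K$ corners of $A$ between the shafts of the arc. So one of them, $Q_v$, has both of its intervals unmarked and avoids $\Sigma_v$. It contains the corresponding corner of every lane. Hence
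$$W_v=Q_v\cup\bigcup_{B\text{ clean at }v}U(B)$$
is connected and avoids $\Sigma_v$. By condition 3 of Definition 3, if $W_v$ meets $P_v$ or the set of a child of $v$, then it is contained in that set.

We find a path from the root to a leaf on which $W_v\subseteq P_v$. For the root this holds because $W_v$ meets a rectangle of $\mathcal R'$ by (b). Suppose it holds for an internal node $v$. Then $W_v$ meets the set $P_u$ of some child $u$, so $W_v\subseteq P_u$. Since $|\mathcal B|>6K$, some lane is clean at both $v$ and $u$. Therefore $W_u$ meets $P_u$, and $W_u\subseteq P_u$.

At the leaf $v$ of this path, $P_v$ contains $U(B)$ for some $B\in\mathcal B$. By (b) it meets more than $s$ rectangles of $\mathcal R'$, which contradicts condition 5. ∎

## 4 The factor 2 for one-directional partitions

We prove Theorem 2 for one-directional $(K,s)$-recursive partitions with arbitrary fixed $K$ and $s$. Here losses multiply over the generations, because the partition cannot cut the vertical shafts.

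Fix an integer $T$. We define sets $\mathcal F_0,\mathcal F_1,\dots$ of pairwise disjoint rectangles, each of them *main* or *auxiliary*. The main rectangles of each set will have a common vertical line.

The set $\mathcal F_0$ consists of $T$ main rectangles with the same $x$-projection. To obtain $\mathcal F_{d+1}$, choose $12K$ pairwise disjoint lanes of the meander ring $A_0$, and fill each lane as follows.

- The interior of each vertical shaft becomes an auxiliary rectangle.
- For each horizontal shaft, we place a copy of $\mathcal F_d$ in the union of the shaft and its two corners, so that all main rectangles of the copy span the shaft.

The second step is possible by increasing changes of the coordinates. The $x$-projections of the main rectangles of $\mathcal F_d$ share an interval, and we stretch this interval over the length of the shaft. Each corner belongs to only one horizontal shaft, so all rectangles are disjoint. All main rectangles of $\mathcal F_{d+1}$ meet the line $x=0$.

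Consider an instance that contains $\mathcal F_L$. Fix a $(K,s)$-recursive partition for a subset $\mathcal R'$ in which no horizontal segment meets a rectangle of the instance. Let $\alpha_d$ be the largest fraction of main rectangles that belong to $\mathcal R'$ in any of the copies of $\mathcal F_d$ inside $\mathcal F_L$.

Take a copy of $\mathcal F_{d+1}$ and any arc. No segment crosses a vertical shaft of one of its lanes, since such a segment would be horizontal and meet an auxiliary rectangle. So a lane without a lost horizontal shaft has properties (a) and (b) of the Cutting Lemma. Hence at least $6K$ of the $12K$ lanes have a lost horizontal shaft.

The copy of $\mathcal F_d$ in a lost shaft has at least $T$ main rectangles, and at most $s$ of them are in $\mathcal R'$. Such copies make up a fraction at least $6K/(12Kh)=1/N$ of all copies in the ring. Therefore
$$\alpha_{d+1}\le\Big(1-\frac1N\Big)\alpha_d+\frac{s}{NT},\qquad\text{and so}\qquad\alpha_L\le\Big(1-\frac1N\Big)^L+\frac sT .$$
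The number of auxiliary rectangles does not depend on $T$. Choosing first $L$ and then $T$ large enough, we get $|\mathcal R'\cap\mathcal F_L|\le\delta|\mathcal F_L|$.

Finally, let $\mathcal R$ consist of $\mathcal F_L$ and a disjoint copy rotated by $90$ degrees. A one-directional partition keeps at most a $\delta$ fraction of one of the two halves. This proves Theorem 2. ∎

## 5 Allowing slanted edges

A slanted cut along the diagonal of a corner might seem to avoid the obstruction. Stretching one axis removes this possibility.

**Theorem 13.** *If the segments in Definition 3 may have arbitrary directions, then Theorem 5 holds with $K$ replaced by $3K$ in its two bounds.*

*Proof.* Take the instance of Section 3.1 for the parameter $3K$, and consider the endpoints of all intervals of its rings and lanes. By increasing changes of the coordinates, move those on the $x$-axis to $1,\dots,p$ and those on the $y$-axis to $y_1,\dots,y_q$, where $y_r=(2p)^r$. We redefine marking so that a segment marks at most eight of any intervals that are pairwise disjoint on each axis, and Lemma 12 still holds. Then the segments of a node mark at most $8K\le3\cdot3K$ such intervals, and the rest of Section 3 applies unchanged.

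Clip a segment $z$ to the box $[1,p]\times[y_1,y_q]$. If nothing remains, it marks no interval. Otherwise let $a,b$ be its endpoints with $a_y\le b_y$, and let $r$ be maximal with $y_r\le b_y$. Put
$$V=[a_x-1,\,a_x+1],\qquad H=[y_{r-1},\,y_{r+1}].$$
A point of $z$ with $y$-coordinate outside $H$ lies below height $y_{r-1}$. Its horizontal distance from $a$ is then at most
$$p\cdot\frac{y_{r-1}}{y_r-y_{r-1}}=\frac{p}{2p-1}\le1 .$$
So every point of $z$ has its $x$-coordinate in $V$ or its $y$-coordinate in $H$.

Let $z$ mark the $x$-intervals that meet $V\cup\{b_x\}$ and the $y$-intervals that meet $H\cup\{a_y\}$. Each of $V$ and $H$ contains at most three interval endpoints, so it meets at most three disjoint intervals. This gives the bound of eight. Part (i) of Lemma 12 is immediate.

For (ii), let shaft $j$ be horizontal. The interval $I_j$ contains neither $a_y$ nor $b_y$, so a subsegment of $z$ projects onto $I_j$. Since $I_j$ misses $H$, the $x$-coordinates of this subsegment lie in $V$. The interval $V$ meets $J_j$ and misses $I_{j-1}$ and $I_{j+1}$, so $V\subseteq J_j$. Thus $z$ crosses the shaft. For a vertical shaft, exchange the roles of $V$ and $H$. ∎

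## A Omitted proofs

### A.1 Proof of Lemma 4

Follow the choices of the dynamic program, starting from the bounding square. They form a tree of closed polygons in which siblings have disjoint interiors. Let $\Sigma_v$ consist of the edges of $P_v$ and of its children. There are at most $4k$ of them for the first program and at most $k^2+k$ for the second.

Each output rectangle is open and lies in the leaf polygon that selected it. So it lies in the interior of every polygon on the path to that leaf and is disjoint from all other polygons. Hence it meets no edge, and each leaf polygon meets at most one output rectangle. ∎

### A.2 Proof of Corollary 6

Apply Theorem 5 with $K=4k$, $s=1$ and
$$L=\min\Big\{K,\ \Big\lfloor\frac{\ln n}{8\ln(20K)}\Big\rfloor\Big\}\ge1 .$$
The instance has at most $n$ rectangles, so $L/(120K\ln(20K))\le\varepsilon$. If $L=K$, this gives $\ln(20K)\ge1/(120\varepsilon)$. Otherwise $L\ge\ln n/(16\ln(20K))$, which gives $K\ln^2(20K)\ge\ln n/(1920\varepsilon)$. ∎
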